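\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\newterm}{\textsf}
\newcommand{\dbcoh}[1]{\operatorname{D}^{\operatorname{b}}(\operatorname{coh}#1)}
\newcommand{\dsing}[1]{\operatorname{D}_{\operatorname{sg}}(#1)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ord}{\operatorname{ord}}
\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}\def\O{\mathcal{O}}
\def\cV{\mathcal{V}}\def\cW{\mathcal{W}}\def\cZ{\mathcal{Z}}
\def\cX{\mathcal{X}}\def\cH{\mathcal{H}}\def\cT{\mathcal{T}}
\def\fC{\mathfrak{C}}

\title[Libgober-Teitelbaum and Batyrev-Borisov in every dimension]{Derived equivalences of the Libgober-Teitelbaum and the Batyrev-Borisov mirrors in every dimension}
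\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Libgober-Teitelbaum mirror of a Calabi-Yau complete intersection of arbitrary multidegree in projective space. We prove that it has a projective crepant resolution, and that every such resolution, by a manifold or an orbifold, is derived equivalent to the Batyrev-Borisov mirror. The equivalence extends to the conifold fibres. We also determine for which multidegrees the unresolved quotient stack has this property. In particular, Malter's equivalence for two cubics in $\P^5$ holds exactly when the parameter is non-zero.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The mirror that Libgober and Teitelbaum \cite{LT93} attached to two cubics in $\P^5$ is a Calabi-Yau resolution of a finite quotient of a special complete intersection. Their equations have an analogue in every multidegree. Fix $\mathbf d=(d_1,\dots,d_r)$ with $r\ge2$ and all $d_a\ge2$, and put $d=\sum d_a$ and $n=d-r-1$. We assume $n\geq2$, which excludes only the elliptic curves $\mathbf d=(2,2)$. Partition $\{1,\dots,d\}$ into sets $A_a$ of size $d_a$, read the index $a$ modulo $r$, and set
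\[
Q_{a,\lambda}=\sum_{i\in A_a}x_i^{d_{a+1}}-d_a\lambda\prod_{j\in A_{a-1}}x_j,\qquad 1\le a\le r.
\]
Let $G\subseteq(\C^\ast)^d$ be the subgroup defined by $t_i^{d_{a+1}}=\prod_{j\in A_{a-1}}t_j$ for all $a$ and all $i\in A_a$. We write
\[
\cV_{LT,\lambda}=Z(Q_{1,\lambda},\dots,Q_{r,\lambda})\subseteq[(\C^d\setminus\{0\})/G]
\]
and denote the coarse moduli space by $V_{LT,\lambda}$. For $\mathbf d=(3,3)$ one has $G\cong\C^\ast\times G_{81}$, and this is the quotient of \cite{LT93}.

The construction of Batyrev and Borisov \cite{BB96} gives a second mirror $\cZ_\lambda$ to the complete intersection of multidegree $\mathbf d$ in $\P^{d-1}$. It depends on the choice of a simplicial fan (see \S\ref{sec:BB}). Malter \cite[Theorem 1.1]{Mal} proved that $\dbcoh{\cV_{LT,\lambda}}\simeq\dbcoh{\cZ_\lambda}$ for $\mathbf d=(3,3)$ and $\lambda^6\ne0,1$, and observed that for $\mathbf d=(e,e)$ with $e\ge4$ the stack $\cV_{LT,\lambda}$ is singular. For these degrees, Kelly and Malter \cite{KM} showed that a smooth $\cZ_\lambda$ is a crepant categorical resolution of $\cV_{LT,\lambda}$. Rossi \cite{Ros} introduced mirrors of Libgober-Teitelbaum type in other multidegrees and proved that they are $K$-equivalent to the Batyrev-Borisov mirror. He obtained derived equivalences for threefolds and left the higher-dimensional case conjectural.

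In this paper we prove the derived equivalence in every dimension. For $\lambda\neq0$, the variety $V_{LT,\lambda}$ is normal with trivial canonical class. Its open subset $V^\circ_\lambda$, where all $x_i$ are non-zero, is smooth if $\lambda^d\ne1$ and has one node if $\lambda^d=1$. By a \newterm{crepant resolution} of $V_{LT,\lambda}$ we mean a crepant morphism $\cW\to V_{LT,\lambda}$ that is an isomorphism over $V_\lambda^\circ$, where $\cW$ is an integral separated Deligne-Mumford stack with projective coarse moduli space and is smooth outside $V^\circ_\lambda$. For $\lambda^d\neq1$ these are the usual projective crepant resolutions by manifolds or orbifolds. For $\lambda^d=1$ the node is kept, as it is on $\cZ_\lambda$.

\begin{Theorem}\label{Thm:main}
Let $\lambda\ne0$.
\begin{enumerate}
\item[(a)] The variety $V_{LT,\lambda}$ has a crepant resolution which is a projective variety, smooth if $\lambda^d\ne1$. It can be chosen to be a Batyrev-Borisov mirror.
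\item[(b)] For every crepant resolution $\cW$ of $V_{LT,\lambda}$ and every Batyrev-Borisov mirror $\cZ_\lambda$,
\[
\dbcoh{\cW}\simeq\dbcoh{\cZ_\lambda}.
\]
\end{enumerate}
\end{Theorem}

Malter's theorem is the case $\mathbf d=(3,3)$, $\lambda^6\ne1$, $\cW=\cV_{LT,\lambda}$. Our second result says when the quotient stack can be used without resolving it.

\begin{Theorem}\label{Thm:sharp}
For $\lambda\ne0$, we have $\dbcoh{\cV_{LT,\lambda}}\simeq\dbcoh{\cZ_\lambda}$ if and only if $\mathbf d$ is $(2,3)$, $(3,2)$, $(2,2,2)$ or $(3,3)$. For the two stacks of \cite[Theorem 1.1]{Mal} and arbitrary $\lambda\in\C$, there is such an equivalence if and only if $\lambda\ne0$.
\end{Theorem}

Homological Mirror Symmetry predicts Theorem \ref{Thm:main}(b), since both categories should be the Fukaya category of the same complete intersection. The theorem also verifies, for the varieties $V_{LT,\lambda}$ with $\lambda^d\neq0,1$, the conjecture of Bondal-Orlov and Kawamata \cite{BO02,Kaw02} that projective crepant resolutions are derived equivalent. For smooth threefolds that conjecture is a theorem of Bridgeland \cite{Bri02}.

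The main new step is Proposition \ref{Prop:alltoric}, which shows that every crepant resolution of $V_{LT,\lambda}$ is a complete intersection in a toric stack. The equivalences then come from partial compactifications and variations of GIT, as in \cite{FK17,FK19,Mal}. The idea of replacing a containment of ideals by the indecomposability of a category is due to Kelly and Malter \cite{KM}, who use it to compare smooth complete intersections. We give a version that allows a node. Precedents for Theorem \ref{Thm:main}(a) are Rossi's crepant birational comparison of the two mirrors \cite{Ros}, Fredrickson's resolution of a degenerate mirror family by a Batyrev-Borisov family \cite{Fre}, and the crepant resolutions of toric complete intersection singularities in \cite{DHZ}.

Section \ref{sec:Back} collects the results we use. In Section \ref{sec:constr} we describe both mirrors as compactifications of $V_\lambda^\circ$ in toric stacks. Section \ref{sec:res} constructs and describes the crepant resolutions, and Section \ref{sec:der} proves the two theorems.

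\section{Background}\label{sec:Back}

\noindent We work over $\C$. Equivalences are exact and $\C$-linear. For toric geometry we refer to \cite{CLS}.

\subsection{Toric stacks and regular triangulations}\label{sec:tri}
A complete simplicial fan $\Sigma$ has a \newterm{Cox stack} $\cX_\Sigma=[U_\Sigma/G_\Sigma]$, with one homogeneous coordinate for each ray. It is a smooth Deligne-Mumford stack with coarse moduli space $X_\Sigma$. We write $O_\sigma$ for the torus orbit of a cone $\sigma$. The stabilisers along $O_\sigma$ are trivial if $\dim\sigma\le1$.

Let $\fC$ be a finite subset of a lattice $L$ that spans $L_\R$, and suppose that some element of $L^\vee$ equals $1$ on $\fC$. A function $h:\fC\to\R$ defines a \newterm{regular subdivision}. Its \newterm{cells} are the sets $\{v\in\fC\mid \ell(v)=h(v)\}$, where $\ell$ is linear and $\ell\le h$ on $\fC$. It is a \newterm{regular triangulation} if every cell is linearly independent, as happens for generic $h$. For small $\theta>0$, the subdivision defined by $h+\theta h'$ is obtained by subdividing each cell of $h$ according to $h'$.

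Let $S$ be the kernel of the natural map $(\C^\ast)^\fC\to L\otimes\C^\ast$. For a regular triangulation $\cT$, let $U_\cT\subseteq\C^\fC$ be the set of points whose vanishing coordinates are indexed by a subset of a cell. These open sets are the semistable loci of the chambers of the GKZ fan, and each $[U_\cT/S]$ is a separated Deligne-Mumford stack. The hypothesis on $\fC$ implies that $S$ acts with determinant one, so the quasi-Calabi-Yau condition holds.

\subsection{Categories of singularities}
For a stack $\cH$, the category $\dsing{\cH}$ is the Verdier quotient of $\dbcoh{\cH}$ by the perfect complexes. We use the next three results in the form given in \cite[\S\S3--4]{FK19} and \cite[\S2.5]{Mal}.

\begin{Theorem}[Isik \cite{Isi13}, Shipman \cite{Shi12}, Hirano \cite{Hir17}]\label{Thm:ISH}
Let $\cX$ be the quotient stack of a smooth quasi-affine variety by a diagonalisable group, and let $s$ be a regular section of a vector bundle $\mathcal E$ on $\cX$. Let $w=\langle-,s\rangle$ be the induced function on $\operatorname{tot}\mathcal E^\vee$, and let $\mathbb G_m$ scale the fibres. Then $\dsing{[Z(w)/\mathbb G_m]}\simeq\dbcoh{Z(s)}$.
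\end{Theorem}

\begin{Theorem}[Herbst-Walcher \cite{HW12}; see also \cite{BFK,HL}]\label{Thm:VGIT}
In the setting of \S\ref{sec:tri}, let $u_1,\dots,u_r$ be some of the coordinates of $\C^\fC$, and let $\mathbb G_m$ scale them with weight one. Let $w=\sum u_aF_a$ be $S$-invariant, where the $F_a$ are polynomials in the other coordinates. Put $\cH_\cT=[(Z(w)\cap U_\cT)/(S\times\mathbb G_m)]$. Then the categories $\dsing{\cH_\cT}$ are equivalent for all regular triangulations $\cT$.
\end{Theorem}

In the following two statements, $\cH=[H/\Gamma]$ with $H$ quasi-affine of finite type and $\Gamma$ diagonalisable.

\begin{proposition}[Orlov \cite{Orl04}]\label{Prop:Orlov}
If an open substack $\cH^\circ\subseteq\cH$ contains the singular locus, then $\dsing{\cH}\simeq\dsing{\cH^\circ}$.
\end{proposition}

A triangulated category is \newterm{indecomposable} if it is not the direct sum of two non-zero triangulated subcategories. The next lemma is proved by arguments like those of \cite{Orl11}.

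\begin{Lemma}\label{Lem:connected}
If $\dsing{\cH}$ is idempotent complete and indecomposable, then the singular locus of $\cH$ is not a disjoint union of two non-empty closed substacks.
\end{Lemma}
\begin{proof}
Suppose the singular locus is such a union $K=K_1\sqcup K_2$. Let $\mathcal D_j\subseteq\dsing{\cH}$ be the thick subcategory generated by the coherent sheaves supported on $K_j$. It is non-zero, because the reduced structure sheaf of $K_j$ has infinite projective dimension at the generic points of $K_j$.

Let $\mathcal F_j$ be a coherent sheaf supported on $K_j$. Let $P$ be the Koszul complex on finitely many semi-invariant functions generating the annihilator of $\mathcal F_1$. Then $\mathcal F_1$ is a summand of $\mathcal F_1\otimes P$, and $\mathcal F_2\otimes P^\vee$ is acyclic. The adjoint functors $-\otimes P$ and $-\otimes P^\vee$ preserve perfect complexes, so they remain adjoint on $\dsing{\cH}$. Hence $\Hom(\mathcal F_1,\mathcal F_2[k])=0$ there for all $k$. By symmetry, $\mathcal D_1$ and $\mathcal D_2$ are mutually orthogonal. Since idempotents split, $\mathcal D_1\oplus\mathcal D_2$ is a thick subcategory.

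Now let $\mathcal F$ be any coherent sheaf, and let $\mathcal F'$ be its $l$-th syzygy in a locally free resolution. The morphism $\mathcal F\to\mathcal F'[l]$ is invertible in $\dsing{\cH}$. For $l>2\dim H$ it vanishes on the smooth stack $\cH\setminus K$. The category $\dbcoh{(\cH\setminus K)}$ is the quotient of $\dbcoh{\cH}$ by the complexes supported on $K$, so the morphism factors through such a complex. Thus $\mathcal F$ is a summand of that complex in $\dsing{\cH}$. It follows that $\dsing{\cH}=\mathcal D_1\oplus\mathcal D_2$, a contradiction.
\end{proof}

\subsection{Local complete intersections}
We need the following forms of Grothendieck's theorems on purity and parafactoriality, and one class group.

\begin{Theorem}[{\cite[X.3.3--3.4 and XI.3.13]{SGA2}}]\label{Thm:Groth}\leavevmode
\begin{enumerate}
\item[(a)] Let $B$ be the spectrum of a strictly henselian local complete intersection that is regular in codimension $2$. The complement in $B$ of a closed subset of codimension at least $2$ has trivial \'etale fundamental group.
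\item[(b)] On a normal local complete intersection, a Weil divisor that is Cartier at all points of codimension at most $3$ is Cartier.
\end{enumerate}
\end{Theorem}

\begin{Lemma}[{\cite[\S5]{IW}}]\label{Lem:cA}
Let $\Bbbk\supseteq\C$ be a field and let $g_1,\dots,g_e\in \Bbbk[[x,y]]$ be pairwise coprime irreducible elements. The class group of $\Bbbk[[u,v,x,y]]/(uv-g_1\cdots g_e)$ is $\Z^e/\Z(1,\dots,1)$, with generators the prime ideals $(u,g_l)$.
\end{Lemma}

\section{The two mirror constructions in arbitrary multidegree}\label{sec:constr}

\noindent We assume $\lambda\ne0$ except in Proposition \ref{Prop:zero}. Rotating the indices $a\in\Z/r\Z$, together with the degrees $d_a$, preserves the whole setting, and we do so freely.

\subsection{Toric models}
Let $e_i$ and $\varepsilon_a$ be the standard bases of $\Z^d$ and $\Z^r$, and put $\mathbf 1_a=\sum_{i\in A_a}e_i$. Define
\[
L=\Big\{(m,k)\in\Z^d\oplus\Z^r\ \Big|\ \sum m_i=\sum d_ak_a\Big\},\qquad M=\Big\{m\in\Z^d\ \Big|\ \sum m_i=0\Big\}.
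\]
The coordinates $m_i$ with $i\in A_a$, together with $k_a$, form the $a$-th \newterm{block}. The point $s_a=(\mathbf 1_a,\varepsilon_a)$ has coordinates $1$ in this block and $0$ elsewhere. The $s_a$ are a basis of the kernel of the surjection
\[
L\to M,\qquad v=(m,k)\mapsto\bar v=m-\sum k_a\mathbf 1_a .
\]

Let $C\subseteq L_\R$ be the cone where all coordinates are non-negative. Let $\fC$ be the set of its lattice points with $\sum k_a=1$. Such a point has the form $(m,\varepsilon_b)$, and we call $b$ its \newterm{type}. For $j=1,2$, let $C_j\subseteq C$ be the set of points with at least $j$ vanishing coordinates in every block, and put $\fC_j=\fC\cap C_j$. Then $\fC_1=\fC\setminus\{s_1,\dots,s_r\}$. For $v\in\fC_1$ the vector $\bar v$ has an entry $-1$, so it is primitive. Subtracting the minimum of each block shows that
\begin{equation}\label{eq:C1}
C_1\to M_\R\ \text{ and }\ C_1\cap L\to M\ \text{ are bijective},\qquad C=C_1+\sum_a\R_{\ge0}s_a .
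\end{equation}

\begin{definition}
A fan $\Sigma$ in $M_\R$ is \newterm{admissible} if it is complete, projective and simplicial, and its rays are generated by vectors $\bar v$ with $v\in\fC_1$. We regard $\Sigma(1)$, and the set $\sigma(1)$ of generators of a cone, as subsets of $\fC_1$. In homogeneous coordinates $z_v$, put
\begin{equation}\label{eq:F}
Y_i=\prod_vz_v^{m_i(v)},\qquad T_a=\prod_vz_v^{k_a(v)},\qquad F_a=\sum_{i\in A_a}Y_i-d_a\lambda T_a .
\end{equation}
The \newterm{toric model} of $\Sigma$ is $\cV_{\Sigma,\lambda}=Z(F_1,\dots,F_r)\subseteq\cX_\Sigma$.
\end{definition}

The functions $y_i=Y_i/T_a$, for $i\in A_a$, identify the torus of $\cX_\Sigma$ with $\{y\in(\C^\ast)^d\mid\prod y_i=1\}$. Every toric model meets the torus in
\[
V_\lambda^\circ=\Big\{y\ \Big|\ \prod y_i=1,\ \sum_{i\in A_a}y_i=d_a\lambda\text{ for all }a\Big\}.
\]
We call the complement of $V^\circ_\lambda$ the \newterm{boundary}.

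A non-trivial relation $\sum_ac_a\sum_{i\in A_a}dy_i=c\sum_i dy_i/y_i$ means that $c_ay_i=c\neq0$ for all $i\in A_a$, which forces $y=(\lambda,\dots,\lambda)$. So $V^\circ_\lambda$ is smooth of dimension $n$, except at this one point when $\lambda^d=1$. There the relation is unique up to scale and all $c_a$ are non-zero. The point is a node, since $\sum\xi_i^2$ is non-degenerate on the subspace where all sums $\sum_{i\in A_a}\xi_i$ vanish.

Let $\Omega$ be the residue on $V_\lambda^\circ$ of the invariant volume form of the torus divided by $\prod_a(F_a/T_a)$. We have $\prod_aT_a=\prod_vz_v$. Hence, by adjunction, $\Omega$ extends to a generator of the dualising sheaf of every toric model of dimension $n$.

For $\sigma\in\Sigma$, let $\nu_a(\sigma)$ be the number of coordinates in the $a$-th block that vanish on all of $\sigma(1)$. This is the number of monomials of $F_a$ that are non-zero on $O_\sigma$. Put $\Theta(\sigma)=\{a\mid\nu_a(\sigma)=0\}$.

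\begin{Lemma}\label{Lem:strata}
Let $\Sigma$ be admissible and $0\ne\sigma\in\Sigma$. Then $\cV_{\Sigma,\lambda}$ meets $O_\sigma$ if and only if no $\nu_a(\sigma)$ equals $1$. In that case the $F_a$ with $a\in\Theta(\sigma)$ vanish on $O_\sigma$. The other $F_a$ cut out transversally a smooth irreducible subvariety of $O_\sigma$, of dimension $n-\dim\sigma+|\Theta(\sigma)|$.
\end{Lemma}
\begin{proof}
For each $a\notin\Theta(\sigma)$, divide the monomials of $F_a$ that are non-zero on $O_\sigma$ by one of them. This gives $\nu_a(\sigma)-1$ characters of $O_\sigma$, each a difference of two coordinates of $L$. Some coordinate $m_i$ is non-zero on $\sigma(1)$ and so does not occur in these differences. The coordinates other than $m_i$ are a basis of $L^\vee$. Hence our characters, taken together, are part of a basis of the character lattice of $O_\sigma$. In this basis the equations are affine linear in disjoint sets of variables, with all coefficients non-zero. The claims follow.
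\end{proof}

In particular, if $v\in\fC_2$ generates a ray of $\Sigma$, then its orbit meets the toric model transversally in an irreducible divisor. We write $E_v$ for its closure. The valuation $\ord_v$ along $E_v$ does not depend on $\Sigma$, and $\ord_v(y^u)=\langle u,\bar v\rangle$ for $u\in M^\vee$.

\subsection{The Batyrev-Borisov construction}\label{sec:BB}
The vectors $\bar v$ with $v\in\fC$ of type $b$ are the lattice points of the polytope $\Delta_b$ in the nef partition of $\P^{d-1}$ given by the sets $A_b$. The dual nef partition consists of the polytopes $\nabla_a=\operatorname{Conv}(0,e_i^\ast\mid i\in A_a)$. The normal fan $\Sigma_\nabla$ of $\nabla=\sum\nabla_a$ is cut out by the domains of linearity of the functions $\min(0,m_i\mid i\in A_a)$ on $M_\R$. Its cones are therefore the images of the faces of $C$ contained in $C_1$.

A \newterm{Batyrev-Borisov fan} is an admissible fan that refines $\Sigma_\nabla$. Its toric model is a \newterm{Batyrev-Borisov mirror}, denoted $\cZ_\lambda$. This includes all MPCP-desingularisations. It also includes the stack of \cite{Mal}, where $\mathbf d=(3,3)$ and $\Sigma(1)$ consists of the twelve points $(3e_i,\varepsilon_b)$. By \eqref{eq:C1}, the generators of a cone $\sigma$ of a Batyrev-Borisov fan lie on a common face contained in $C_1$. So $\nu_a(\sigma)\ge1$ for all $a$.

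\begin{proposition}\label{Prop:BB}
The stack $\cZ_\lambda$ is integral of dimension $n$ and smooth along its boundary. The components of the boundary are the $E_v$ with $v\in\Sigma(1)\cap\fC_2$. The category $\dbcoh{\cZ_\lambda}$ is idempotent complete and indecomposable.
\end{proposition}
\begin{proof}
All the sets $\Theta(\sigma)$ are empty, so Lemma \ref{Lem:strata} gives the claims about the boundary. Since $n\ge2$, the stack $\cZ_\lambda$ is normal.

The monomials of the $F_a$ define a birational morphism from $X_\Sigma$ onto the hypersurface $\prod Y_i=\prod T_a^{d_a}$ in $\prod_a\P^{d_a}$. At a singular point of this hypersurface two of the $Y_i$ and one of the $T_a$ vanish. So it is normal, and the morphism has connected fibres. The coarse space of $\cZ_\lambda$ is the preimage of the intersection of the hypersurface with a product of hyperplanes $\prod_a\P^{d_a-1}$. That intersection is an ample divisor in the product, hence connected. So $\cZ_\lambda$ is connected, and therefore integral.

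The bounded derived category of an abelian category is idempotent complete. Line bundles on $\cZ_\lambda$ are indecomposable, as is the skyscraper sheaf of a point of $V^\circ_\lambda$, and every line bundle maps onto this sheaf. In a decomposition of $\dbcoh{\cZ_\lambda}$, all line bundles therefore lie in one summand. The other summand is orthogonal to them. It is zero because $\cZ_\lambda$ is the quotient of a quasi-affine scheme by a diagonalisable group.
\end{proof}

In particular, $V^\circ_\lambda$ is irreducible.

\subsection{The Libgober-Teitelbaum construction}
For $i\in A_a$, put $p_i=(d_{a+1}e_i,\varepsilon_{a+1})\in\fC_2$. For $1\le j\le d$, let $\sigma_j$ be the cone generated by the $\bar p_i$ with $i\ne j$.

\begin{Lemma}\label{Lem:LTfan}
The $\sigma_j$ are the maximal cones of an admissible fan $\Sigma_{LT}$ with toric model $\cV_{LT,\lambda}$. If $j\in A_r$ and $v=(m,\varepsilon_b)\in\fC_1$ with $1\le b\le r$, then
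\begin{equation}\label{eq:incone}
\bar v\in\sigma_j\iff m_i=0\text{ for all }i\in\{j\}\cup A_b\cup\dots\cup A_{r-1}.
\end{equation}
For $b=r$ the condition is just $m_j=0$.
\end{Lemma}
\begin{proof}
For $v=(m,k)\in L_\R$ put $\mu_a=\sum_{i\in A_a}m_i$. The equation $v=\sum c_ip_i+\sum t_as_a$ is equivalent to
\[
m_i=d_{a+1}c_i+t_a\quad(i\in A_a),\qquad d_at_a-d_{a+1}t_{a+1}=\mu_a-d_{a+1}k_{a+1}
\]
for all $a$. The right hand sides of the second group of equations sum to zero. So there is a unique solution with $t_r=0$, and it satisfies
\begin{equation}\label{eq:t}
d_qt_q=\sum_{a=q}^{r-1}(\mu_a-d_{a+1}k_{a+1}),\qquad 1\le q\le r .
\end{equation}
Thus the $\bar p_i$ span $M_\R$. They satisfy the positive relation $\sum_a(d_ad_{a+1})^{-1}\sum_{i\in A_a}\bar p_i=0$, so the $\sigma_j$ define a complete projective simplicial fan. By \cite[Lemma 5.1.1]{CLS} its group is $G$. With $x_i=z_{p_i}$ we have $F_a=Q_{a,\lambda}$.

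Suppose $\bar v\in\sigma_j$, and choose a solution with all $c_i\ge0$ and $c_j=0$. Every coordinate of $v$ in the $a$-th block is at least $t_a$, and one of them is zero. So $t_a\le0$ for all $a$. Since $m_j=t_r$, both vanish. Now \eqref{eq:t} gives $\mu_b+\dots+\mu_{r-1}=d_bt_b\le0$, as required.

Conversely, assume the right hand side of \eqref{eq:incone}. Then \eqref{eq:t} gives $t_q=0$ for $q\ge b$. It gives $t_q\le0$ for $q<b$, because $\sum\mu_a=d_b$. Hence all $c_i\ge0$ and $c_j=0$.
\end{proof}

The triangular shape of \eqref{eq:incone} controls the toric models lying over $V_{LT,\lambda}$.

\begin{Lemma}\label{Lem:refine}
Let $\Sigma$ be an admissible fan that refines $\Sigma_{LT}$, with $\Sigma(1)\subseteq\fC_2$. Then $\cV_{\Sigma,\lambda}$ is a normal integral complete intersection of dimension $n$. The components of its boundary are the $E_v$ with $v\in\Sigma(1)$, and its stabilisers are trivial in codimension one. Its singular boundary points form a set of codimension at least $3$.
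\end{Lemma}
\begin{proof}
Let $\sigma\ne0$ be a cone whose orbit meets $\cV_{\Sigma,\lambda}$, and put $\Theta=\Theta(\sigma)$. If $\Theta$ is empty, Lemma \ref{Lem:strata} shows that the stratum has dimension $n-\dim\sigma$ and that the $dF_a$ are independent along it.

Suppose $\Theta\ne\emptyset$. After a rotation, $\sigma\subseteq\sigma_j$ with $j\in A_r$. Then $m_j$ vanishes on $\sigma(1)$, so $\Theta\subseteq\{1,\dots,r-1\}$. For each $a\in\Theta$ the cone $\sigma$ has a generator $v_a$ of type $a$. Let $c=\max\Theta$. Each coordinate $m_i$ with $i\in A_c$ is non-zero on some generator, and by \eqref{eq:incone} such a generator has type greater than $c$. No point of $\fC_2$ has all these coordinates non-zero. So at least two generators have type greater than $c$, and
\[
\dim\sigma-|\Theta|\ge2 .
\]

If equality holds, then $v_a$ is the only generator of type $a$, for each $a\in\Theta$. For $b\le a$ in $\Theta$, the variable $z_{v_b}$ does not occur in any $Y_i$ with $i\in A_a$, again by \eqref{eq:incone}. The matrix $(\partial F_a/\partial z_{v_b})_{a,b\in\Theta}$ is therefore triangular. Its diagonal entries $-d_a\lambda T_a/z_{v_a}$ are non-zero on $O_\sigma$. So the $dF_a$ with $a\in\Theta$ are independent and conormal to $O_\sigma$. By Lemma \ref{Lem:strata}, all the $dF_a$ are independent along the stratum.

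Thus all boundary strata have dimension less than $n$, those of dimension $n-1$ come from rays, and the $dF_a$ are independent along those of dimension at least $n-2$. Every component of $\cV_{\Sigma,\lambda}$ has dimension at least $n$, so $V^\circ_\lambda$ is dense and $\cV_{\Sigma,\lambda}$ is a complete intersection. It is normal by Serre's criterion.
\end{proof}

The lemma applies to $\Sigma_{LT}$ itself. Consider a boundary point of $\cV_{LT,\lambda}$, lying in $O_\sigma$, and let $I=\{i\mid x_i=0\}$. We have $a\in\Theta(\sigma)$ exactly when $A_a\subseteq I$ and $I\cap A_{a-1}\ne\emptyset$. For such $a$, the differential $dQ_{a,\lambda}$ is a non-zero multiple of $dx_j$ if $I\cap A_{a-1}=\{j\}$, and is zero otherwise. By Lemma \ref{Lem:strata}, the point is singular if and only if
\begin{equation}\label{eq:sing}
A_a\subseteq I\quad\text{and}\quad|I\cap A_{a-1}|\ge2\quad\text{for some }a .
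\end{equation}

\begin{proposition}\label{Prop:smooth}
The stack $\cV_{LT,\lambda}$ is smooth along its boundary if and only if $\mathbf d$ is $(2,3)$, $(3,2)$, $(2,2,2)$ or $(3,3)$.
\end{proposition}
\begin{proof}
Put $n_a=|A_a\setminus I|$. These numbers are not all zero. We have $\nu_a=n_a+1$ if $n_{a-1}=d_{a-1}$, and $\nu_a=n_a$ otherwise. By Lemma \ref{Lem:strata} and \eqref{eq:sing}, a singular boundary point exists exactly when, after a rotation, we can arrange that $n_2=0$, $n_1\le d_1-2$ and no $\nu_a$ equals $1$. The following choices of $(n_1,\dots,n_r)$ do this:
\[
\begin{array}{ll}
(2,0)&\text{if } r=2\text{ and }d_1\ge4,\\
(1,0,d_3,\dots,d_r)&\text{if }r\ge3\text{ and }d_1\ge3,\\
(0,0,2,\dots,2,1)&\text{if }r\ge4\text{ and all }d_a=2.
\end{array}
\]
Only the listed multidegrees remain. If $r=2$ and $d_1\le3$, then $n_1=1$ and $\nu_1=1$. If $\mathbf d=(2,2,2)$, then $n_1=n_2=0$. In that case $n_3=2$ gives $\nu_1=1$, and $n_3=1$ gives $\nu_3=1$.
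\end{proof}

\section{Crepant resolutions of the Libgober-Teitelbaum mirror}\label{sec:res}

\noindent By Lemma \ref{Lem:refine}, the form $\Omega$ trivialises the canonical class of $V_{LT,\lambda}$. So a resolution is crepant exactly when $\Omega$ has neither zeros nor poles on it.

\subsection{Constructing a resolution}

\begin{proposition}\label{Prop:exist}
There is a smooth Batyrev-Borisov fan that refines $\Sigma_{LT}$. Its toric model is a projective variety and a crepant resolution of $V_{LT,\lambda}$.
\end{proposition}
\begin{proof}
We subdivide $\fC$ into joins of dilated simplices, triangulate these, and then compare the resulting fan with $\Sigma_{LT}$.

\emph{Step 1.} Choose generic real numbers $\delta(i,b)$, for $1\le i\le d$ and $b\in\Z/r\Z$, with
\begin{equation}\label{eq:delta}
\delta(i,a+1)<\delta(i,a+2)<\dots<\delta(i,a+r)\qquad\text{for }i\in A_a .
\end{equation}
Put $h(m,\varepsilon_b)=\sum_i\delta(i,b)m_i$. A linear function $\ell=\sum_b\psi_bd_bk_b-\sum_i\phi_im_i$ satisfies $\ell\le h$ on $\fC$ if and only if
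\begin{equation}\label{eq:dual}
\psi_b-\phi_i\le\delta(i,b)\qquad\text{for all }i,b .
\end{equation}
Let $J_b$ be the set of $i$ for which equality holds. The cell of $\ell$ consists of the points $(m,\varepsilon_b)$ with $m$ supported on $J_b$.

Since $\delta$ is generic, the bipartite graph with edges $(i,b)$, $i\in J_b$, has no cycles. For a maximal cell it has at least $\operatorname{rk}L=d+r-1$ edges, so it is a spanning tree. Given $(m,k)\in L$, there are then unique integer weights on the edges with sum $m_i$ at each vertex $i$ and sum $d_bk_b$ at each vertex $b$. In other words,
\begin{equation}\label{eq:join}
L=\bigoplus_bL_b,\qquad L_b=\{(m,k_b\varepsilon_b)\in L\mid m\text{ is supported on }J_b\}.
\end{equation}

\emph{Step 2.} The points of type $b$ are the lattice points of a dilated standard simplex. Such a simplex has a regular unimodular triangulation \cite[Chapter III]{KKMS}. Let $h':\fC\to\R$ induce one for every $b$. By \eqref{eq:join}, $h'$ subdivides each maximal cell of Step 1 into sets that are unions of bases of the $L_b$. Hence, for small $\theta>0$, the function $h+\theta h'$ defines a triangulation whose maximal cells are bases of $L$.

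Restrict this triangulation to $C_1$ and project it to $M_\R$. By \eqref{eq:C1} we obtain a smooth fan $\Sigma$ that refines $\Sigma_\nabla$. The heights give a support function on $\Sigma$ that is strictly convex on each cone of $\Sigma_\nabla$. So $\Sigma$ is projective, and it is a Batyrev-Borisov fan.

\emph{Step 3.} Let $0\neq\sigma\in\Sigma$. The set $\sigma(1)$ lies in the cell of some $\ell$ as in Step 1. Among the types $b$ occurring in $\sigma(1)$, choose one with $\psi_b$ maximal, and rotate so that it is $r$. Some coordinate of the $r$-th block vanishes on $\sigma(1)$. It is not $k_r$, so it is $m_j$ for some $j\in A_r$.

Suppose that a generator $(m,\varepsilon_b)$ of $\sigma$ has $m_i>0$, with $i\in A_a$ and $b\le a\le r-1$. Then $i\in J_b$, and \eqref{eq:delta} and \eqref{eq:dual} give
\[
\psi_b-\phi_i=\delta(i,b)>\delta(i,r)\ge\psi_r-\phi_i .
\]
This contradicts the maximality of $\psi_r$. By \eqref{eq:incone}, we conclude that $\sigma\subseteq\sigma_j$.

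So there is a toric morphism $X_\Sigma\to X_{\Sigma_{LT}}$. It restricts to a morphism $\cZ_\lambda\to V_{LT,\lambda}$ that is an isomorphism over $V_\lambda^\circ$. The source is smooth along its boundary by Proposition \ref{Prop:BB}, and $\Omega$ generates its dualising sheaf.
\end{proof}

\subsection{Divisors on $V_{LT,\lambda}$}

\begin{Lemma}\label{Lem:Qfact}
A Weil divisor on $V_{LT,\lambda}$ that is Cartier on $V_\lambda^\circ$ is $\Q$-Cartier.
\end{Lemma}
\begin{proof}
Pull the divisor back to a $G$-invariant divisor $D$ on the normal complete intersection $Z(Q_{1,\lambda},\dots,Q_{r,\lambda})\subseteq\C^d\setminus\{0\}$. Since $G$ acts with finite stabilisers, it suffices to show that $D$ is Cartier. By Theorem \ref{Thm:Groth}(b) and Lemma \ref{Lem:refine}, we only need to check this at a generic point $\eta$ of a singular boundary stratum of codimension $3$.

With $I$ and $\Theta$ as above, the codimension of the stratum is
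\[
|I|-|\Theta|=\sum_{a\in\Theta}(d_a-1)+\sum_{a\notin\Theta}|I\cap A_a| .
\]
The set $\Theta$ is a proper subset of $\Z/r\Z$. Each of its maximal intervals, together with the index preceding it, contributes at least $2$ to this sum. So $\Theta$ is a single interval, and \eqref{eq:sing} leaves two cases:
\begin{enumerate}
\item $\Theta=\{c\}$, $d_c=2$, and $I$ consists of $A_c$ and two elements of $A_{c-1}$;
\item $\Theta=\{c-1,c\}$, $d_{c-1}=d_c=2$, and $I$ consists of $A_{c-1}\cup A_c$ and one element $l\in A_{c-2}$.
\end{enumerate}
In both cases write $A_c=\{i,i'\}$, $I\cap A_{c-1}=\{j,j'\}$ and $e=d_{c+1}$. The equations with $a\notin\Theta$ are transverse to the orbit. In case (2), the equation $Q_{c-1,\lambda}$ eliminates $x_l$. After we multiply $x_{j'}$ by a unit, the completed local ring at $\eta$ is therefore
\[
\Bbbk[[x_i,x_{i'},x_j,x_{j'}]]/(x_jx_{j'}-x_i^e-x_{i'}^e),
\]
where $\Bbbk$ is the residue field. By Lemma \ref{Lem:cA} its class group is $\Z^e/\Z(1,\dots,1)$, generated by the ideals $(x_j,x_i-\omega x_{i'})$ with $\omega^e=-1$.

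Let $\zeta$ be a primitive $2e$-th root of unity. Let $g$ multiply $x_i,x_{i'},x_j$ by $\zeta,\zeta^{-1},-1$ respectively and fix the other coordinates. Then $g$ lies in $G$, fixes $\eta$, and permutes the $e$ generators cyclically. So $1+g+\dots+g^{e-1}$ annihilates the class group. As this group is torsion free, it has no non-zero invariant element. Hence $D$ is principal in the completion, and so it is Cartier at $\eta$.
\end{proof}

\subsection{Expressing an arbitrary resolution torically}

\begin{proposition}\label{Prop:alltoric}
Every crepant resolution $\cW$ of $V_{LT,\lambda}$ is isomorphic to $\cV_{\Sigma,\lambda}$ for an admissible fan $\Sigma$ that refines $\Sigma_{LT}$.
\end{proposition}
\begin{proof}
Write $V=V_{LT,\lambda}$, and let $f:W\to V$ be the morphism from the coarse moduli space of $\cW$. We identify in turn the boundary divisors, the variety $W$ and the stack structure.

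\emph{Step 1.} Let $E\subseteq W$ be a prime divisor outside $V^\circ_\lambda$. Let $e$ be the order of the generic stabiliser along $E$, and let $o$ be the order of $\Omega$ along $E$. On $\cW$ the form $\Omega$ has order $eo+e-1=0$ along this divisor. So $e=1$ and $o=0$.

Now consider the resolution of Proposition \ref{Prop:exist}. The centre of $E$ on it lies in the boundary, along which that resolution is smooth. A divisor of discrepancy zero over a smooth variety is not exceptional. By Proposition \ref{Prop:BB}, the valuation of $E$ is $\ord_v$ for some $v\in\fC_2$. So the prime divisors of $W$ outside $V^\circ_\lambda$ are the $E_v$ for $v$ in a subset $B\subseteq\fC_2$. This subset contains the $p_i$, and its other elements index the exceptional divisors of $f$.

\emph{Step 2.} Let $D_0$ be an ample Cartier divisor on $W$. By Lemma \ref{Lem:Qfact}, $f_\ast D_0$ is $\Q$-Cartier. Subtracting $f^\ast f_\ast D_0$ from $D_0$ gives an $f$-ample $\Q$-divisor
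\[
D=-\sum_{v\in B}h_vE_v,\qquad h_{p_i}=0 .
\]
The $E_v$ are $\Q$-Cartier, because $W$ has quotient singularities along them. We may therefore perturb the remaining $h_v$ to generic rational numbers.

On each cone $\sigma_j$, let $\varphi$ be the smallest concave, positively homogeneous function with $\varphi(\bar v)\ge h_v$ for all $v\in B$ with $\bar v\in\sigma_j$. These functions agree on common faces. Their domains of linearity form a projective refinement $\Sigma$ of $\Sigma_{LT}$, which is simplicial by genericity. We have $\Sigma(1)\subseteq B$, and $\varphi(\bar v)=h_v$ for $v\in\Sigma(1)$. So Lemma \ref{Lem:refine} applies to $\Sigma$.

Let $f':V'\to V$ be the morphism from the coarse space of $\cV_{\Sigma,\lambda}$. By Lemma \ref{Lem:refine}, $V'$ is normal and its boundary divisors are exactly the $E_v$ with $v\in\Sigma(1)$. Thus the toric divisor with support function $\varphi$ restricts to $D'=-\sum_{v\in\Sigma(1)}h_vE_v$, and $D'$ is $f'$-ample. We claim that, as subsheaves of the function field,
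\[
f_\ast\O_W(lD)=f'_\ast\O_{V'}(lD')\qquad\text{for all sufficiently divisible }l>0 .
\]
The inclusion $\subseteq$ holds because $\Sigma(1)\subseteq B$. For the converse, let $v\in B$ and choose $\tau\in\Sigma$ containing $\bar v$. The centre of $\ord_v$ on $V'$ lies in the affine chart of $\tau$. On this chart $\O(lD')$ is generated by a character $y^u$, where $u=l\varphi$ on $\tau$. So every section defined near the centre has order at least $l\varphi(\bar v)\ge lh_v$ along $E_v$. This proves the claim. Taking relative Proj gives $W\cong V'$ over $V$.

\emph{Step 3.} The stacks $\cW$ and $\cV_{\Sigma,\lambda}$ have the same coarse space, and both have trivial stabilisers in codimension one. Over the strict henselisation $N$ of $W$ at a boundary point, write them as $[N_1/\Gamma_1]$ and $[N_2/\Gamma_2]$, with $N_j$ strictly henselian and $\Gamma_j$ finite. The scheme $N_1$ is regular. By Lemma \ref{Lem:refine}, $N_2$ is a complete intersection that is regular in codimension $2$.

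Both maps $N_j\to N$ are \'etale over an open set $N^\circ$ whose complement has codimension at least $2$. By Theorem \ref{Thm:Groth}(a), both restrict to the universal \'etale cover of $N^\circ$. Each $N_j$ is the normalisation of $N$ in that cover, so $N_1\cong N_2$. Hence $\cV_{\Sigma,\lambda}$ is smooth along its boundary.

A smooth separated Deligne-Mumford stack with trivial stabilisers in codimension one is determined by its coarse space \cite[\S4.1]{FMN10}. So the two stacks are isomorphic over $W$ away from the possible node. Near the node both are equal to $V^\circ_\lambda$.
\end{proof}

\section{Derived equivalences between the two constructions}\label{sec:der}

\subsection{A criterion for toric models}
The following result holds for any admissible fan, whether or not it refines $\Sigma_{LT}$. For smooth complete intersections, the `if' direction is in essence due to Kelly and Malter \cite{KM}.

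\begin{Theorem}\label{Thm:criterion}
Let $\lambda\ne0$, let $\Sigma$ be an admissible fan with $\dim\cV_{\Sigma,\lambda}=n$, and let $\cZ_\lambda$ be any Batyrev-Borisov mirror. Then $\dbcoh{\cV_{\Sigma,\lambda}}\simeq\dbcoh{\cZ_\lambda}$ if and only if $\cV_{\Sigma,\lambda}$ is smooth along its boundary.
\end{Theorem}
\begin{proof}
\emph{Step 1: a partial compactification.} Let $z_v$ be the coordinates on $\C^\fC$, and put $u_a=z_{s_a}$. Define $F_a$ by \eqref{eq:F}, with the products taken over all $v\in\fC_1$. The monomials $u_aY_i$, for $i\in A_a$, and $u_aT_a$ correspond to the coordinates of $L$. So they are $S$-invariant, and Theorem \ref{Thm:VGIT} applies to $w=\sum u_aF_a$.

Choose a convex function $\varphi$ on $M_\R$ whose domains of linearity are the maximal cones of $\Sigma$. Give $v$ the height $\varphi(\bar v)$ if $v\in\Sigma(1)\cup\{s_1,\dots,s_r\}$, and the height $\varphi(\bar v)+1$ otherwise. For each maximal cone $\sigma$, the set $\sigma(1)\cup\{s_1,\dots,s_r\}$ is a cell and a basis of $L_\R$. These cells survive a small generic perturbation of the heights, so they belong to a regular triangulation $\cT$.

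They define an open subset $U^\circ\subseteq U_\cT$ and an open substack $\cH^\circ\subseteq\cH_\cT$. On $U^\circ$, the action of $S$ lets us set $z_v=1$ for $v\in\fC_1\setminus\Sigma(1)$, with residual group $G_\Sigma$. This identifies $[U^\circ/S]$ with the vector bundle over $\cX_\Sigma$ with fibre coordinates $u_a$. By Theorem \ref{Thm:ISH},
\begin{equation}\label{eq:open}
\dsing{\cH^\circ}\simeq\dbcoh{\cV_{\Sigma,\lambda}} .
\end{equation}
If $\Sigma$ is a Batyrev-Borisov fan, then by \eqref{eq:C1} the cones over these cells cover $C$, so $\cH^\circ=\cH_\cT$. Theorem \ref{Thm:VGIT} now gives
\begin{equation}\label{eq:all}
\dsing{\cH_\cT}\simeq\dbcoh{\cZ_\lambda}\qquad\text{for every regular triangulation }\cT .
\end{equation}

\emph{Step 2: sufficiency.} Suppose $\cV_{\Sigma,\lambda}$ is smooth along its boundary. The singular locus of $Z(w)$ in $[U^\circ/S]$ is given by $F_1=\dots=F_r=0$ and $\sum u_a\,dF_a=0$. It consists of the zero section over $\cV_{\Sigma,\lambda}$ and, if $\lambda^d=1$, one line in the fibre over the node.

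The zero section is proper. The line is mapped isomorphically onto $\mathbb A^1$ by the global function $u_1T_1$, since all coefficients of the relation at the node are non-zero. Both are therefore closed in the separated stack $[U_\cT/S]$. So the singular locus of $\cH^\circ$ is non-empty, open and closed in that of $\cH_\cT$. By \eqref{eq:all}, Proposition \ref{Prop:BB} and Lemma \ref{Lem:connected}, the two singular loci coincide. Proposition \ref{Prop:Orlov}, together with \eqref{eq:open} and \eqref{eq:all}, gives the equivalence.

\emph{Step 3: necessity.} Call an object $\mathcal F$ \newterm{unbounded} if $\Ext^k(\mathcal F,\mathcal F)\ne0$ for infinitely many $k$. Suppose $\cV_{\Sigma,\lambda}$ has a singular boundary point. Let $\mathcal F$ be the skyscraper sheaf there, with the regular representation of the stabiliser. It is unbounded, because the residue field of a singular local ring has non-zero self-extensions in every degree. If $\lambda^d\ne1$, then $\cZ_\lambda$ is smooth and has no unbounded objects.

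If $\lambda^d=1$, the skyscraper sheaf $\mathcal F'$ at the node of $\cV_{\Sigma,\lambda}$ is also unbounded, and $\Ext^k(\mathcal F,\mathcal F')=0$ for all $k$. No such pair exists on $\cZ_\lambda$, whose only singular point is the node. Indeed, for $k\gg0$ the groups $\Ext^k$ between two objects are computed in the category of singularities of the completed local ring at the node. By Kn\"orrer periodicity \cite{Kno87}, every object of that category is a sum of shifts of one fixed object. So any two unbounded objects on $\cZ_\lambda$ have a non-zero $\Ext$ group between them.
\end{proof}

\subsection{The fibre at $\lambda=0$}

\begin{proposition}\label{Prop:zero}
Let $\mathbf d=(3,3)$, and let $\cZ_0$ be defined by a Batyrev-Borisov fan whose rays are given by the twelve points $(3e_i,\varepsilon_b)$. Then $\dbcoh{\cV_{LT,0}}\not\simeq\dbcoh{\cZ_0}$.
\end{proposition}
\begin{proof}
We compare the growth of $\Ext$ groups. Write $z_{ib}$ for the twelve coordinates, so that $Y_i=z_{i1}^3z_{i2}^3$, $T_b=\prod_iz_{ib}$ and $F_a=\sum_{i\in A_a}Y_i$. Let $K_a\subseteq\cZ_0$ be the locus where $Y_i=0$ for all $i\in A_a$. The $m_i$ are linearly independent on $L$, so the argument of Lemma \ref{Lem:strata} shows that $\cZ_0$ is smooth outside $K_1\cup K_2$.

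Recall that $\nu_1,\nu_2\ge1$ for every cone. At a point of $K_1$ we therefore have $T_1\ne0$, and so $z_{i2}=0$ for $i\in A_1$. Then $T_2=0$, so $Y_j\ne0$ for some $j\in A_2$. Thus $K_1\cap K_2=\emptyset$, and along $K_1$ the hypersurface $Z(F_2)$ is smooth and transverse to the orbits. Near $K_1$, the stack $\cZ_0$ is the divisor of the regular function $F_1/T_1$ on this smooth hypersurface. The same holds near $K_2$ with the indices exchanged.

For the inclusion $\iota$ of a principal divisor in a smooth stack, there is a triangle $L\iota^\ast\iota_\ast\mathcal F\to\mathcal F\to\mathcal F[2]$ whose first term is perfect. So for any $\mathcal F\in\dbcoh{\cZ_0}$, the sheaves $\mathcal{E}xt^k(\mathcal F,\mathcal F)$ are $2$-periodic for $k\gg0$. Since $\cZ_0$ is proper, the local-to-global spectral sequence shows that $\dim\Ext^k(\mathcal F,\mathcal F)$ is a bounded function of $k$.

On $\cV_{LT,0}$, consider the stacky curve $\mathcal C=Z(x_i\mid i\in A_1)$. The homogeneous coordinate ring of $\cV_{LT,0}$ is $R_1\otimes R_2$, where $R_a=\C[x_i\mid i\in A_a]/(Q_{a,0})$. The minimal equivariant free resolution of $\C$ over $R_1$ gives a locally free resolution of $\O_{\mathcal C}$ whose differentials vanish on $\mathcal C$. Its terms are those of a Koszul complex tensored with a divided power algebra on one generator of homological degree $2$, corresponding to $Q_{1,0}$. So the term in degree $2l$ has a summand $\mathcal L^{-l}$, where $\mathcal L$ is the line bundle of which $Q_{1,0}$ is a section. Hence $H^0(\mathcal C,\mathcal L^l)$ is a summand of $\Ext^{2l}(\O_{\mathcal C},\O_{\mathcal C})$. Since $\mathcal L$ has positive degree on $\mathcal C$, these dimensions are not bounded.
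\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Part (a) is Proposition \ref{Prop:exist}. By Proposition \ref{Prop:alltoric}, any crepant resolution is a toric model of dimension $n$ that is smooth along its boundary. Part (b) now follows from Theorem \ref{Thm:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:sharp}]
For $\lambda\ne0$, the stack $\cV_{LT,\lambda}$ is a toric model of dimension $n$ by Lemmas \ref{Lem:LTfan} and \ref{Lem:refine}. Theorem \ref{Thm:criterion} and Proposition \ref{Prop:smooth} give the first assertion. The second follows from the first and Proposition \ref{Prop:zero}.
\end{proof}

\begin{remark}
Other admissible fans with $d$ rays give other analogues of the equations of \cite{LT93}. Theorem \ref{Thm:main}(a) does not extend to all of them. For $\mathbf d=(2,3,4)$, take $A_1=\{1,2\}$, $A_2=\{3,4,5\}$, and the points $(3e_1,\varepsilon_2)$, $(4e_2,\varepsilon_3)$ and $(2e_i,\varepsilon_1)$ for $i\ge3$. The toric model is the fivefold
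\[
x_1^3+x_2^4=2\lambda x_3\cdots x_9,\quad x_3^2+x_4^2+x_5^2=3\lambda x_1,\quad x_6^2+\dots+x_9^2=4\lambda x_2
\]
in a finite quotient of $\P(8,6,4,4,4,3,3,3,3)$. At a general point of the surface $x_1=x_2=x_6=x_7=0$, the stabiliser has order two and changes the signs of $x_6$ and $x_7$. The transverse singularity of the coarse space is therefore $uv=(x_1^3+x_2^4)^2$.

Blowing up the ideal $(u,x_1^3+x_2^4)$ is crepant and leaves two singular points of the form $uv=x_1^3+x_2^4$. They are terminal, and analytically factorial by Lemma \ref{Lem:cA}. Three-dimensional minimal models are connected by flops, which preserve singularities \cite{Kol89}. So a general three-dimensional slice has no smooth projective crepant resolution, and neither does the fivefold.
\end{remark}

\begin{remark}
Proposition \ref{Prop:alltoric} uses both the projectivity of $W$ and its morphism to $V_{LT,\lambda}$. We have not proved that every Calabi-Yau manifold birational to $V_{LT,\lambda}$ is derived equivalent to $\cZ_\lambda$. The degenerate fibre $\lambda=0$ has been treated only for two cubics.
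\end{remark}

\end{document}
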